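# Contact Threefolds with Terminal Singularities

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $X$ be a normal complex threefold. By a *contact structure* on $X$ we mean a reflexive sheaf $H$ of rank one together with an $H$-valued one-form $\theta$ on the smooth locus $X_{reg}$, such that $\theta\wedge d\theta$ has no zero there. Then $-K_X=2H$. The *index* is the least $r>0$ for which $rH$ is Cartier. Our $H$ is dual to the contact line bundle $L$ of [Y].

Ye [Y, Theorem 1.6] used extremal rays to prove that a smooth projective contact threefold with $K_X$ not nef is $\mathbb P^3$ or the projectivized tangent bundle $\mathbb P(T_M)$ of a surface. The smooth theory is now complete. Kähler threefolds were treated in [P] and [FP]. In all dimensions, [KPSW], [D] and [Li] reduce the classification of compact Kähler contact manifolds to the Fano case, which was settled in [OA] and [HLW].

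The singular case is less understood. Campana and Flenner [CF] showed that an isolated singularity carries no contact form. Śmiech [S] studied projective threefolds with rational singularities for which $H$ is a line bundle, and showed that they are resolved by contact manifolds. The singular threefolds of Mori theory lie outside his setting, because $H$ is never Cartier at a singular terminal point.

The purpose of this paper is to classify all compact Kähler contact threefolds with terminal singularities. Our main result (Theorem 3.3) says that they are exactly the threefolds obtained from

- $\mathbb P^3$,
- the quotient $\mathbb P^3/\mu_5$ with weights $(1,2,3,4)$, or
- $\mathbb P(T_M)$, where $M$ is a compact Kähler surface with only singularities of type $A_{2k}$,

by a finite sequence of *contact blow-ups*. These are certain weighted blow-ups of smooth points, with weights $(1,a,a+2)$ for $a$ odd. We make no assumption on $K_X$, the index or the Picard number. Contact threefolds with canonical singularities and odd index are crepant contractions of these (Corollary 3.4). There are exactly five terminal Fano contact threefolds (Corollary 3.5), which extends [Y, Corollary 1.7].

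There are three sections. The first determines the singularities and constructs the examples. The second treats Fano threefolds of Picard number one by means of torus actions. One step there, Lemma 2.2, rests on a recent preprint of Odaka [O]. In the last section we show that a terminal contact threefold has no flips, and deduce the classification.

## §1. Singular Contact Threefolds

This section has two parts. We first find a normal form at a terminal point, and then give three constructions.

### Local structure

**Lemma 1.1.** *Let $P$ be a point of a contact threefold $X$ with terminal singularities, and let $r$ be the index at $P$. Then $r$ is odd, and near $P$*

$$X\cong \mathbb C^3/\mu_r,\qquad \zeta\cdot(x,y,z)=(\zeta^{-1}x,\ \zeta^2y,\ \zeta z),\qquad \theta=dz+x\,dy. \tag{1.1}$$

*If a torus acts on $X$, fixing $P$ and preserving the contact structure, the coordinates can be chosen so that its lifts act diagonally.*

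*Proof.* Let $(U,0)\to(X,P)$ be the cyclic cover of degree $r$ which trivializes $H$. It is terminal and Gorenstein, so it is a hypersurface with at most an isolated singularity [R]. On $U\setminus 0$ we have an ordinary contact form $\theta$ with $\zeta^*\theta=\zeta\theta$.

We recall from [CF] why $U$ is smooth. The module $\Omega^1_U$ has depth at least two, so $\theta$ extends to a Kähler differential. The Reeb field $v$ of $\theta$ extends to a derivation, since $U$ is normal. As $\theta(v)=1$, the flow of $v$ moves the point $0$. Hence $0$ is not an isolated singular point.

The lifts to $U$ of the elements of the compact form of the torus make up a compact abelian group containing $\mu_r$. By averaging we may assume that $\theta$ is an eigenvector of this group. The form $d\theta$ descends to the surface of local Reeb orbits, where it equals $f\,dx\wedge dy$ in eigencoordinates. Replacing $x$ by $\int_0^xf\,dx$, we get $d\theta=dx\wedge dy$. Thus $\theta=dz+x\,dy$ for an eigenfunction $z$.

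The singularity is now of type $\frac1r(p,1-p,1)$. By the terminal lemma [R], two of these numbers have sum zero modulo $r$. So $p\equiv-1$ or $p\equiv2$. The substitution $(x,y,z)\mapsto(-y,x,z+xy)$ exchanges the two cases. Finally $r$ is odd, because $\mu_r$ acts freely off the origin. ∎

In particular $X$ is an orbifold and is $\mathbb Q$-factorial. We say that a function $f(x,y,z)$ has *character* $k$ if $\zeta^*f=\zeta^kf$. These functions are the local sections of $kH$.

**Lemma 1.2.** *Let $X$ be a contact threefold with canonical singularities and odd index. Let $X'\to X$ be a crepant proper bimeromorphic morphism with $X'$ terminal. Then the contact structure extends to $X'$.*

*Proof.* We work locally on $X$, with the cover $U\to X$ and the form $\theta$ as above. Let $U'$ be the normalized pull-back of $U$ to $X'$. Since $r$ is odd, $\theta\wedge d\theta$ has a faithful character. So $U'\to X'$ is the cover obtained by taking an $r$-th root of the generator $(\theta\wedge d\theta)^{\otimes r}$ of $rK_X$.

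By crepancy, this generator has no zero or pole on $X'_{reg}$. Over $X'_{reg}$ the cover is therefore étale, and $\theta\wedge d\theta$ has no zero. Now $U$ has rational singularities, so holomorphic forms on its smooth locus extend to any resolution [KS]. Hence $\theta$ is holomorphic over $X'_{reg}$, and it defines a contact structure there. ∎

### Examples

**Example 1.** Let $M$ be a surface with quotient singularities. Locally $M=\mathbb C^2/G$, where $G\subset GL_2$ contains no reflection. We define $\mathbb P(T_M)$ by gluing the quotients $\mathbb P(T_{\mathbb C^2})/G$, where $\mathbb P$ denotes the space of one-dimensional quotients. It carries the usual contact structure, given by $dx_2+\lambda\,dx_1$.

**Proposition 1.3.** *The threefold $\mathbb P(T_M)$ is terminal if and only if every singular point of $M$ is of type $A_{2k}$ for some $k$.*

*Proof.* Suppose it is terminal. Its singularities are isolated, so $G$ contains no nontrivial scalar. Then $G$ has no element of order two and embeds in $PGL_2$. Hence $G$ is cyclic of odd order $r$, say of type $\frac1r(p,q)$.

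The two fixed points on the central fiber have types $\frac1r(p,q-p,q)$ and $\frac1r(q,p-q,p)$, where the last entry is the character of $\theta$. By Lemma 1.1, either $p+q\equiv0$, or both $p\equiv2q$ and $q\equiv2p$. Adding the last two congruences again gives $p+q\equiv0$. So the point of $M$ is of type $A_{r-1}$. Conversely, $\frac1r(1,-2,-1)$ is terminal for $r$ odd. ∎

**Example 2.** Let $\mu_5$ act on $\mathbb P^3$ with weights $(1,2,3,4)$. It preserves the contact structure given by the symplectic form $dx_1\wedge dx_4+dx_2\wedge dx_3$. The quotient $\mathbb P^3/\mu_5$ has four terminal points of index five. Any contact structure on the quotient lifts to $\mathbb P^3$, so it comes from a symplectic form which is an eigenvector of $\mu_5$. Up to rescaling the coordinates, the form above is the only one.

**Example 3.** Let $Q$ be a smooth point of a contact threefold and let $a\ge1$ be odd. Choose coordinates $x,y,z$ at $Q$, with weights $1,a,a+2$, such that the part of lowest weight of a local contact form is a nonzero multiple of $x\,dy-ay\,dx$. Such coordinates exist, since Darboux's theorem gives coordinates with $\theta=dz+x\,dy-ay\,dx$.

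We call the corresponding weighted blow-up a *contact blow-up*. It creates points of types $\frac1a(1,-1,2)$ and $\frac1{a+2}(1,-2,-1)$, which are terminal.

**Proposition 1.4.** *Consider a weighted blow-up of a smooth point of a contact threefold, with weights $(1,a,b)$, where $a\le b$ are coprime. The contact structure extends to the blow-up if and only if it is a contact blow-up.*

*Proof.* It suffices to work at a general point of the exceptional divisor $E$. We use the chart $x=t$, $y=t^ay'$, $z=t^bz'$. There $\theta\wedge d\theta$ vanishes to order $a+b$ along $E$. So the structure extends exactly when $\theta$ vanishes to order $(a+b)/2$.

Let $\theta_w$ be the part of $\theta$ of lowest weight $w$. Let $g$ be its contraction with $x\partial_x+ay\partial_y+bz\partial_z$. If $g\ne0$, then $t^{1-w}\theta\equiv g(1,y',z')\,dt$ modulo $t$. In this case $E$ is an integral surface, and the structure does not extend. If $g=0$, then $\theta$ vanishes to order exactly $w$. The conditions are therefore
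$$g=0,\qquad 2w=a+b.$$
A contact blow-up satisfies them.

Conversely, assume that they hold. Since $w\le b$, the variable $z$ can enter $\theta_w$ only through a term $c\,dz$, and $g=0$ excludes this. Hence $\theta_w=f(x,y)(x\,dy-ay\,dx)$, and $w\ge a+1$. It follows that $\theta(Q)$ is a multiple of $dz$. Since $\theta\wedge d\theta\neq0$ at $Q$, one of $x\,dy$ and $y\,dx$ occurs in $\theta$. Thus $w=a+1$ and $b=a+2$. By coprimality $a$ is odd. ∎

## §2. Fano Contact Threefolds of Picard Number One

Throughout this section $X$ is a projective contact threefold with terminal singularities, $H$ is ample and $\rho(X)=1$. We regard $H$ and $F=\ker\theta$ as orbifold bundles. Recall that $v\mapsto\theta(v)$ identifies the vector fields which preserve the contact structure with the sections of $H$. We call $\theta(v)$ the *Hamiltonian* of $v$.

We first find one such vector field, then a $\mathbb C^*$-action, and then a two-dimensional torus. The use of Riemann–Roch for the first step goes back to Hitchin [Hi].

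**Lemma 2.1.** $h^0(H)=h^{1,2}(X)+\frac12\left(H^3+H\cdot c_2(X)\right)>0$.

*Proof.* By (1.1), the bundles $F^*$ and $H\oplus H^{-2}$ carry the same representation of $\mu_r$ at each singular point. Their local terms in the orbifold Riemann–Roch formula are therefore equal. Both have rank two and determinant $H^{-1}$. For such a bundle, $c_2$ contributes $-\frac12H\cdot c_2$ to the Euler characteristic. The two second Chern classes are $c_2(X)-H^2$ and $-2H^2$. Hence
$$\chi(F^*)-\chi(H)-\chi(K_X)=-\tfrac12\left(H\cdot c_2(X)+H^3\right).$$
Kawamata–Viehweg vanishing gives $\chi(H)=h^0(H)$, $\chi(K_X)=-1$ and $\chi(-H)=0$. Hodge theory on $X$ then gives $\chi(F^*)=\chi(\Omega^1_X)=h^{1,2}-1$. This proves the formula. Finally, $-K_X\cdot c_2(X)\ge0$ for every $\mathbb Q$-factorial terminal Fano threefold of Picard number one [Ka1]. ∎

For the second step we use the following theorem of Odaka [O, Theorem 1.2 and Corollary 1.3], which completes work of Namikawa–Odaka [NO] and Xu–Zhuang [XZ].

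*Every algebraic symplectic singularity is analytically isomorphic to the vertex of a K-polystable Fano cone $(C,\xi)$. The cone carries a symplectic form which is an eigenvector of the torus generated by $\xi$.*

**Lemma 2.2.** *Some contact structure on $X$ is preserved by a nontrivial $\mathbb C^*$-action.*

*Proof.* Put $R=\bigoplus_{k\ge0}H^0(kH)$ and $W=\operatorname{Spec}R$. By (1.1), $W$ is smooth away from its vertex. There $\omega=d\theta$ is a symplectic form of degree one. The vertex has codimension four, so $\omega$ extends to a resolution [Fl]. Thus the vertex is a symplectic singularity.

Let $C$, its torus $T$ and its form $\sigma$ be as in Odaka's theorem. Both $T$ and the grading group $\mathbb C^*$ act on the completion $\hat R$. The group $\operatorname{Aut}\hat R$ is an extension of a linear algebraic group by a pro-unipotent group, so its maximal tori are conjugate. We may therefore assume that the two actions commute. Each then preserves the finite-dimensional weight spaces of the other. Hence $R=\mathcal O(C)$ inside $\hat R$. In this way $T$ acts on $W=C$ and on $X$.

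*Case I: $T$ acts nontrivially on $X$.* Decompose $\sigma=\sum\sigma_k$ according to the grading of $R$. A two-form of degree $k$ is a section of an extension of $\Omega^1_X\otimes H^k$ by $\Omega^2_X\otimes H^k$. These bundles have no sections for $k=0$. By Lemma 2.1 they then have none for $k<0$. So $\sigma_k=0$ for $k\le0$.

The units of $R$ are constant, so $\sigma^2$ is a nonzero constant multiple of $\omega^2$ and has degree two. Therefore $\sigma_1^2=\sigma^2$, and $\sigma_1$ is symplectic. Its contraction with the Euler field defines a $T$-invariant contact structure on $X$.

*Case II: $T$ acts trivially on $X$.* Then $\xi$ is proportional to the grading, and K-polystability of the cone gives that of $X$ (see [LWX]). Hence $G=\operatorname{Aut}^0X$ is reductive [ABHX].

The contact structures with sheaf $H$ form the complement $Y$ of the quadric $\theta\wedge d\theta=0$ in the projective space of lines in $H^0(\Omega^1_X\otimes H)$. We apply Gray's stability argument. Given a contact form $\theta$ and any $\eta\in H^0(\Omega^1_X\otimes H)$, there is a unique $v\in H^0(F)$ with $d\theta(v,\cdot)=\eta$ on $F$. The flow of $v$ moves $[\theta]$ in the direction $\eta$. So all $G$-orbits in $Y$ are open, and $G$ is transitive.

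Since $Y$ is affine, the stabilizer of $[\theta]$ is reductive by Matsushima's criterion. Its Lie algebra is $H^0(H)\ne0$, so it contains $\mathbb C^*$. ∎

For the rest of the section we use the contact structure given by Lemma 2.2. Torus actions on contact manifolds were studied in [BW]. The analysis of four fixed points below resembles that of Tolman [T] for symplectic six-manifolds.

**Proposition 2.3.** *A two-dimensional torus acts faithfully on $X$ and preserves the contact structure.*

*Proof.* Fix a faithful $\mathbb C^*$-action which preserves the contact structure. We say that the orbit of $p$ *starts* at $\lim_{\lambda\to0}\lambda p$ and *ends* at $\lim_{\lambda\to\infty}\lambda p$.

At a fixed point of index $r$, the coordinates (1.1) have rational weights $\alpha$, $\beta$ and $\gamma=\alpha+\beta$. Since $x^r$, $y^r$ and $xz$ are functions on $X$,
$$r\alpha,\quad r\beta,\quad 2\alpha+\beta\quad\text{are integers.}\tag{2.1}$$
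A fixed component is therefore a point, a contact curve with normal weights $(\gamma,\gamma)$, or a curve with normal weights $(\alpha,-\alpha)$.

The number $\gamma$ is the weight on the fiber of $H$. It is the value of a moment map, and it is larger at the start of a nontrivial orbit than at the end. The points whose orbits start on a fixed component $Z$ form an irreducible locally closed *cell*. Its codimension $\nu(Z)$ is the number of negative weights. The moment map is a perfect Morse–Bott function over $\mathbb Q$, so
$$b_i(X)=\sum_Z b_{i-2\nu(Z)}(Z).\tag{2.2}$$
Here $b_2(X)=b_4(X)=1$. Let $U$ be the open cell, which belongs to the source of the action.

*Case I: the source is a curve $\Gamma$.* By (2.2), $X\setminus U$ has codimension at least two. The retraction $U\to\Gamma$ thus gives a surjection from $\pi_1(X_{reg})$ to the orbifold fundamental group of $\Gamma$. The smooth locus of a log terminal Fano variety has finite fundamental group [Br]. The cone points of $\Gamma$ have odd order. It follows that $\Gamma$ is $\mathbb P^1$ with at most two cone points. So the orbifold $\Gamma$ has a nontrivial $\mathbb C^*$-action.

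Locally $\Gamma$ is the $y$-axis, after exchanging the roles of $x$ and $y$ if necessary. The invariant contact vector fields on $U$ over a small disc in $\Gamma$ have Hamiltonians $f(y)z+g(y)x$. Such a field restricts to $g(y)\partial_y$ on $\Gamma$. Those with $g=0$ correspond to the multiples of $\gamma z$, the Hamiltonian of the given action. So these fields form a sheaf on $\Gamma$ which is an extension of the orbifold tangent sheaf by $\mathcal O_\Gamma$.

As $H^1(\mathcal O_\Gamma)=0$, every orbifold vector field on $\Gamma$ lifts to $U$. The lift extends to $X$. The centralizer of $\mathbb C^*$ in the contact automorphism group thus acts on $\Gamma$ with a copy of $\mathbb C^*$ in both the kernel and the image. It has rank at least two, as required.

Reversing the action, we may now assume that the source $P_0$ and the sink $P_3$ are both points. By (2.2), the other fixed points form either one curve or two points $P_1,P_2$ with $\nu(P_i)=i$. We write $r_i$ and $\gamma_i$ for the values of $r$ and $\gamma$ at $P_i$.

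The action extends the chart at $P_0$ to an isomorphism $U\cong\mathbb C^3/\mu_{r_0}$. The diagonal contact transformations of $U$ form a two-dimensional torus, with Hamiltonians $z$ and $xy$. It is enough to extend these two $\mathbb C^*$-invariant sections of $H$ to $X$.

Let $Z$ be the fixed component with $\nu(Z)=1$. At a point of $Z$, rename $x,y$ as $u,v$, so that $u,v,z$ have weights
$$-\epsilon,\quad\gamma+\epsilon,\quad\gamma\qquad(\epsilon>0,\ \gamma\ge0).$$
The orbit of a nearby point with $u\ne0$ starts at a higher level of the moment map, hence at $P_0$. An invariant section of $H$ on $U$ is therefore given near $Z$ by a Laurent series in $u$ of weight $\gamma$. A polar term $u^{-i}v^jz^k$ has this weight only if
$$j=k=0,\qquad i\epsilon=\gamma.\tag{2.3}$$
If there is no polar term, the section extends over the cell of $Z$ by invariance, and then over $X$ by Hartogs' theorem.

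*Case II: $Z$ is a curve.* Then $\gamma=0$, so (2.3) has no solution with $i>0$. Both sections extend.

*Case III: there are four fixed points.* Suppose that the proposition is false. Define the *multiplicity* of a coordinate axis at a fixed point to be $r$ times the absolute value of its weight. It is the order of the stabilizer of the corresponding orbit. The $x$-, $y$- and $z$-axes at $P_0$ have multiplicities $a$, $b$ and $a+b$. By (2.1), $r_0$ divides $2a+b$.

*Claim: The $u$-, $v$- and $z$-axes at $P_1$ have multiplicities $1$, $n$ and $n-1$, and $a,b,n\ge2$.*

*Proof of the Claim.* Some invariant section has a polar term $u^{-i}$. Then $zu^i$ and $vu^{i+1}$ are invariant under both $\mu_{r_1}$ and $\mathbb C^*$. Together with $u^{r_1}$ they generate the function field of $\mathbb C^3/\mu_{r_1}$. The action is faithful, so $r_1\epsilon=1$. This gives the multiplicities, with $n=i+1\geq 2$.

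Let $A\subset U$ be the orbit given by the $u$-axis. It is a contact curve. By (2.3), every invariant section which vanishes on $A$ extends.

Suppose that $b=1$, and use the coordinates at $P_0$. If $y$ does not vanish on $A$, then $x=cy^a$ on $A$ for some constant $c$. The substitution
$$x\mapsto x-cy^a,\qquad z\mapsto z+\frac{c\,y^{a+1}}{a+1}$$
preserves $\theta$ and the weights. It also preserves the characters, since $r_0\mid 2a+1$. So we may assume that $x$ or $y$ vanishes on $A$. As $A$ is a contact curve starting at the origin, $z$ vanishes on it as well. Then $z$ and $xy$ extend, a contradiction.

If $a=1$, we argue in the same way with $y\mapsto y-cx^b$ and $z\mapsto z+cb\,x^{b+1}/(b+1)$. The claim is proved.

The claim also applies to the reversed action. It gives multiplicities $a',b',a'+b'$ at $P_3$ and $1,n',n'-1$ at $P_2$.

A diagonal contact transformation which fixes two of the coordinates fixes the third. Hence an orbit with nontrivial stabilizer is a coordinate axis at both of its ends. The $x$- and $y$-axes are contact curves, while the $z$-axis is not. Comparing starts with ends, we get equalities of multisets
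$$\{a,b,n\}=\{a',b',n'\},\qquad\{a+b,\,n-1\}=\{a'+b',\,n'-1\}.$$
If $n'\neq n$, the second gives $n'=a+b+1$, which contradicts the first. So $n'=n$ and $\{a',b'\}=\{a,b\}$. In particular, each of $r_0$ and $r_3$ is an odd divisor of $2a+b$ or of $a+2b$. Also $a$ and $b$ are not both even, since otherwise $-1$ would act trivially on $U$.

Bott's residue formula on the orbifold $X$ gives $\sum_i\gamma_i^k/(r_i\alpha_i\beta_i\gamma_i)=0$ for $k=0,1$. These equations read
$$\frac{r_0^2-r_3^2}{ab(a+b)}=\frac{r_1^2-r_2^2}{n(n-1)},\qquad\frac{r_0+r_3}{ab}=\frac{r_1+r_2}{n}.\tag{2.4}$$
Dividing the first by the second, we obtain
$$(n-1)(r_0-r_3)=(a+b)(r_1-r_2).\tag{2.5}$$
The inequalities $\gamma_0>\gamma_1>0>\gamma_2>\gamma_3$ give $(r_0+r_3)/(a+b)<(r_1+r_2)/(n-1)$. By (2.4), this means
$$\frac1a+\frac1b+\frac1n>1.\tag{2.6}$$

Suppose first that $n\ge3$. Then (2.6) leaves two possibilities:

- $\{a,b\}=\{2,3\}$, with $n\le5$ and $r_0,r_3\in\{1,7\}$;
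- $\{a,b\}=\{2,5\}$, with $n=3$ and $r_0,r_3\in\{1,3,9\}$.

In both, (2.5) shows that $a+b$ divides $r_0-r_3$. Hence $r_0=r_3$ and $r_1=r_2$, and (2.4) gives $nr_0=abr_1$. Since the $r_i$ are odd, $n\equiv2\pmod4$. This is impossible for $3\le n\le5$.

Suppose next that $n=2$. We have $|r_0-r_3|<2(a+b)$, and $r_1-r_2$ is even. So (2.5) again gives $r_0=r_3$ and $r_1=r_2$, and therefore $2r_0=abr_1$. Thus $ab\equiv2\pmod 4$, and (2.6) forces $\{a,b\}=\{2,c\}$ with $c\ge3$ odd. Then $c$ divides $r_0$, which divides $c+4$ or $2c+2$. This is impossible too. ∎

**Theorem 2.4.** *A terminal Fano contact threefold of Picard number one is isomorphic to $\mathbb P^3$ or $\mathbb P^3/\mu_5$.*

*Proof.* Let $T$ be the torus of Proposition 2.3. Near each fixed point $P$, the Hamiltonians of $T$ are the linear combinations of $z$ and $xy$. Let $T_P$ be the one-dimensional subtorus with $\gamma=0$ at $P$. Its Hamiltonian $h_P\in H^0(H)$ is a constant multiple of $xy$ near $P$.

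The $z$-axis lies on a fixed curve of $T_P$. On one of the branches $x=0$ and $y=0$ the orbits of $T_P$ start on this curve, and on the other they end on it. No nontrivial orbit does both. So the two branches belong to different prime divisors of $X$.

The source of $T_P$ contains a $T$-fixed point $P'$. There $T_P$ has $\gamma>0$, so $T_{P'}\ne T_P$. Put
$$\Delta=\operatorname{div}(h_Ph_{P'})\in|-K_X|.$$
In the chart at any $T$-fixed point, $h_P$ and $h_{P'}$ are independent combinations of $z$ and $xy$. One of them defines a smooth surface, on which the other cuts out $xy=0$. By inversion of adjunction, $(X,\Delta)$ is log canonical there. The locus where it is not log canonical is closed and $T$-invariant, and has no fixed point. Hence it is empty. In particular $\Delta$ is reduced, with at least four components.

By [BMSZ, Theorem 1.2], if $(X,\Delta)$ is log canonical, $-(K_X+\Delta)$ is nef and $\Delta$ has at least $\dim X+\rho(X)$ components of coefficient one, then $X$ is toric.

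There are eight terminal toric Fano threefolds of Picard number one (Borisov–Borisov, see [Kas]). They are $\mathbb P^3$, $\mathbb P^3/\mu_5$, and six weighted projective spaces whose weights have sums $5,7,11,13,17,19$. On the last six, $K_X$ is not divisible by two. ∎

## §3. Extremal Rays and the Classification

In this section we follow Ye's plan of examining the extremal contractions. With singularities there may be many steps, and we must also deal with small contractions.

**Lemma 3.1.** *A compact Kähler contact threefold $X$ with terminal singularities has $\kappa(X)=-\infty$.*

*Proof.* Otherwise there is a nonzero section $s$ of $-mH$ for some $m>0$. Let $Z$ be a Kähler resolution of a component of the cyclic cover defined by $s$. Then $\eta=s^{1/m}\theta$ is a one-form on the part of $Z$ over $X_{reg}$.

Near a singular point, pull back further to a resolution of the fiber product of $Z$ with the chart (1.1). There $\eta$ is a holomorphic function times a holomorphic form. Taking the trace, we see that $\eta$ is holomorphic on all of $Z$. Hence $d\eta=0$, which contradicts $\theta\wedge d\theta\ne0$. ∎

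The next proof combines the normal form (1.1) with the degree count used by Mori [Mo, §2].

**Proposition 3.2.** *A contact threefold with terminal singularities has no flipping contraction.*

*Proof.* Suppose $\varphi:X\to X'$ is small and $H$ is $\varphi$-ample. Let $C$ be an irreducible contracted curve. Relative Kawamata–Viehweg vanishing gives $R^1\varphi_*\mathcal O_X(-kH)=0$ for $k=0,1,2$. The fibers have dimension at most one, so $H^1$ vanishes for the quotients
$$\mathcal G_k=\left(\mathcal O_X(-kH)\otimes\mathcal O_C\right)/\text{torsion}.$$
For $k=0$ this shows that $C\cong\mathbb P^1$. For $k=1,2$ it gives $\deg\mathcal G_k\ge-1$.

Let $P\in C$ have index $r$. Parametrize a branch of the preimage of $C$ in the chart (1.1) by Puiseux series in a local coordinate of $C$. The monodromy of the branch lies in $\mu_r$. So there is a number $t\in\frac1r\mathbb Z\cap[0,1)$ such that a function of character $j$ has order congruent to $jt$ modulo $1$ along the branch, or has infinite order.

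Let $w_k(P)$ be the least order of a function of character $-k$. Then
$$-\deg\mathcal G_k=k\,H\cdot C+\sum_Pw_k(P).$$
For $k=1,2$ this is a positive integer, so it equals $1$. Hence $0\le w_k(P)<1$ and
$$\sum_P\bigl(2w_1(P)-w_2(P)\bigr)=1.$$
The summands are integers, so $w_1(P)\ge\frac12$ at some point $P$. There $w_1(P)=1-t$. Since $r$ is odd, we get $0<t<\frac12$.

The form $\theta$ induces a map $\mathcal G_1=\mathcal O_C(-1)\to\Omega^1_C=\mathcal O_C(-2)$, which must vanish. Thus $C$ is a contact curve, and $dz=-x\,dy$ along our branch at $P$. Consequently
$$\operatorname{ord}x\ge1-t>\tfrac12,\qquad\operatorname{ord}y\ge2t,\qquad\operatorname{ord}z=\operatorname{ord}(xy)>1.$$
Since $C$ is smooth, some $\mu_r$-invariant monomial has order exactly one. It is not divisible by $z$, $xy$ or $x^2$, and $x$ itself is not invariant. So it is a power of $y^r$. But $\operatorname{ord}y^r\ge2rt\ge2$, a contradiction. ∎

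We can now prove the main result.

**Theorem 3.3.** *Let $X$ be a compact Kähler contact threefold with terminal singularities. Then there is a sequence of contact blow-ups at smooth points*
$$X=X_m\to X_{m-1}\to\cdots\to X_0,\qquad m\ge0,$$
*where $X_0$, with its contact structure, is one of the following:*

1. $\mathbb P^3$;
2. $\mathbb P^3/\mu_5$;
3. *$\mathbb P(T_M)$, for a compact Kähler surface $M$ whose singularities are all of type $A_{2k}$.*

*If $X$ is projective, then $M$ can be taken projective. Conversely, every such sequence gives a compact Kähler contact threefold with terminal singularities.*

*Proof.* The converse was shown in §1.

By Lemmas 1.1 and 3.1, $X$ is $\mathbb Q$-factorial and $\kappa(X)=-\infty$. Such a threefold is uniruled, and a finite sequence of divisorial contractions and flips leads to a Mori fiber space. This is due to Miyaoka and Mori in the projective case, and to Höring and Peternell [HP1], [HP2] in the Kähler case. Each step preserves terminal singularities. It also preserves the contact structure, which extends across subsets of codimension two. By Proposition 3.2, no flip occurs. Let $\varphi:Y\to Y'$ be one of the remaining contractions.

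*Case 1: a divisor is contracted to a curve.* A general nontrivial fiber is a curve $C\subset Y_{reg}$ with $K_Y\cdot C=-1$. This contradicts $K_Y=-2H$.

*Case 2: a divisor $E$ is contracted to a point $Q$.* Let $r$ be the index at $Q$. Then $H_Y=\varphi^*H_{Y'}-cE$ with $rc\in\mathbb Z$, so the discrepancy $2c$ lies in $\frac2r\mathbb Z$.

If $r>1$, then $Q$ is a terminal cyclic quotient point. Kawamata [Ka2] proved that the only divisorial contraction to such a point has discrepancy $1/r$. Hence $Q$ is smooth. Kawakita [Kk] proved that a divisorial contraction to a smooth point is a weighted blow-up with weights $(1,a,b)$, where $a,b$ are coprime. By Proposition 1.4, $\varphi$ is a contact blow-up. Both theorems apply in the analytic case, since near $Q$ the map $\varphi$ is the blow-up of an ideal of finite colength on an algebraic germ.

*Case 3: $Y'=M$ is a surface.* The relative Picard number is one, so all fibers are curves, and $M$ has quotient singularities [MP]. Remove from $M$ its singular points and the images of those of $Y$, and call the result $M^0$.

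Over $M^0$ the map is flat, and $H$ is a relatively ample line bundle of degree one on the fibers. So $\varphi$ is a $\mathbb P^1$-bundle there. Since $H^0(\Omega^1_{\mathbb P^1}(1))=0$, the form $\theta$ vanishes on the fibers and gives a surjection $\varphi^*T_{M^0}\to H$. This identifies $\varphi^{-1}(M^0)$ with $\mathbb P(T_{M^0})$ as a contact manifold.

The complements of this open set in $Y$ and in $\mathbb P(T_M)$ have codimension at least two. On both, $H$ is ample over $M$. They are therefore the relative Proj of the same algebra $\bigoplus_k\varphi_*\mathcal O_Y(kH)$. So $Y\cong\mathbb P(T_M)$, and Proposition 1.3 applies.

*Case 4: $Y'$ is a curve.* A general fiber is a smooth del Pezzo surface $S$ with $-K_S=2H|_S$. Thus $S=\mathbb P^1\times\mathbb P^1$ and $H|_S=\mathcal O(1,1)$. Then $H^0(\Omega^1_S\otimes H)=0$, so $S$ is an integral surface. This is impossible.

*Case 5: $Y'$ is a point.* By Theorem 2.4, $Y$ is $\mathbb P^3$ or $\mathbb P^3/\mu_5$. On each of them the contact structure is unique up to automorphism (see Example 2). ∎

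A contact blow-up always creates a singular point, and later blow-ups do not remove it. For smooth $X$ we thus have $m=0$, and we recover the known classification.

As in [Y], we call a bimeromorphic map *contact* if it identifies the contact structures on dense open sets.

**Corollary 3.4.** *Let $X$ be a compact Kähler contact threefold with canonical singularities and odd index. Then $X$ is the image of one of the threefolds of Theorem 3.3 under a crepant contact bimeromorphic morphism. It is contact bimeromorphic to $\mathbb P(T_M)$ for a smooth surface $M$. If it is rationally connected, it is contact bimeromorphic to $\mathbb P^3$.*

*Proof.* Apply Lemma 1.2 to a projective crepant terminalization of $X$. This gives the first assertion.

A standard affine chart of $\mathbb P^3$ has coordinates in which $\theta=dz+x\,dy$ and $\mu_5$ acts diagonally. This identifies it with an open subset of $\mathbb P(T_{\mathbb C^2})$, equivariantly for the action of $\mu_5$ on the $(y,z)$-plane. So both $\mathbb P^3$ and $\mathbb P^3/\mu_5$ are contact bimeromorphic to $\mathbb P(T_M)$ with $M$ rational. Finally, a bimeromorphic map of surfaces induces a contact bimeromorphic map of their projectivized tangent bundles. ∎

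**Corollary 3.5.** *There are exactly five Fano contact threefolds with terminal singularities:*
$$\mathbb P^3,\qquad\mathbb P^3/\mu_5,\qquad\mathbb P(T_{\mathbb P^2}),\qquad\mathbb P(T_{\mathbb P^2})/\mu_3,\qquad\mathbb P(T_{\mathbb P^2})/\mu_3^2.$$
*Here $\mu_3$ is generated by $\operatorname{diag}(1,\zeta,\zeta^2)$, with $\zeta$ a primitive cube root of unity. The group $\mu_3^2$ is generated by this element and a cyclic permutation of the coordinates.*

*Proof.* Let $X$ be Fano, and suppose that $m\ge1$ in Theorem 3.3. The blow-ups have point centers and positive discrepancies, so $H$ has positive degree on every curve of $X_1$.

Let $\varphi:X_1\to X_0$ have center $Q$ and weights $(1,a,a+2)$. Then $H_{X_1}=\varphi^*H_{X_0}-(a+1)E$. If $x,y,z$ have orders $p,q,s$ along a germ of curve at $Q$, its strict transform meets $E$ with multiplicity
$$e=\min\{p,\ q/a,\ s/(a+2)\}.$$
For a contact curve we have $s\ge2$, because $\theta(Q)$ is a multiple of $dz$.

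If $X_0=\mathbb P(T_M)$, the fiber through $Q$ has degree at most one, while $e>1/(a+1)$. This is a contradiction. Otherwise take the image of the contact line of $\mathbb P^3$ which is tangent to the $x$-axis at $Q$. It has degree at most two, and $q\ge2$. Since $\theta$ has no term $x\,dx$, we also have $s\ge3$. Thus $e\ge2/(a+1)$, again a contradiction. Hence $m=0$.

It remains to find the surfaces $M$ in Theorem 3.3 whose orbifold tangent bundle is ample. Such an $M$ is a del Pezzo surface, so $\pi_1(M_{reg})$ is finite. The corresponding cover $\tilde M$ again has ample tangent bundle and only $A_{2k}$ singularities. Every curve $C\subset\tilde M$ has $C^2>0$, because $T_{\tilde M}$ maps nontrivially to $\mathcal O(C)$ on its orbifold normalization. Thus $\rho(\tilde M)=1$.

By [MZ], a singular Du Val del Pezzo surface of Picard number one with simply connected smooth locus has singularity type $A_1$, $A_1+A_2$, $A_4$, $D_5$, $E_6$, $E_7$ or $E_8$. Only $A_4$ has to be excluded.

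In that case the minimal resolution contains a $(-1)$-curve which meets the exceptional chain once. Its image $C$ has $-K_{\tilde M}\cdot C=1$. The orbifold normalization of $C$ is $\mathbb P^1$ with at most one cone point, so its tangent bundle has degree greater than one. Then $T_{\tilde M}$ has a quotient of negative degree along $C$, which is impossible.

So $M=\mathbb P^2/G$, where every element $g\neq1$ of $G$ has isolated fixed points and has determinant one on the tangent space at each of them. Its eigenvalues are then proportional to $1,\zeta,\zeta^2$. Moreover $|G|$ divides $9$, because $K_M^2=9/|G|$ is an integer. Up to conjugacy, $G$ is trivial or is one of the two groups in the statement. Conversely, these two quotients have only $A_2$ points, so Proposition 1.3 applies. ∎

### Remarks on worse singularities

We do not classify canonical contact threefolds of even index, and Corollary 3.4 is false for them. Whenever $a+b=c+d$, the weighted projective space $\mathbb P(a,b,c,d)$ inherits a contact structure from a symplectic form on $\mathbb C^4$. The space $\mathbb P(1,2,1,2)$ is canonical and has index two. Its crepant resolution is a $\mathbb P^2$-bundle over $\mathbb P^1$, whose canonical class is not divisible by two. So none of its crepant terminal models is contact.

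Likewise, the spaces $\mathbb P(1,4k+3,2k+1,2k+3)$ are infinitely many log terminal Fano contact threefolds of odd index and Picard number one. All these examples are still contact birational to $\mathbb P^3$, by the argument of Corollary 3.4. This suggests the following question.

**Question.** *Is every projective contact threefold with canonical singularities contact birational to $\mathbb P(T_M)$ for some surface $M$?*
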